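\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\renewcommand{\thesection}{\Roman{section}}
\newcommand{\si}{{}^1S_0}
\newcommand{\siii}{{}^3S_1}
\newcommand{\diii}{{}^3D_1}
\newcommand{\cR}{{\cal R}}
\newcommand{\av}[1]{\Big\langle\!\!\Big\langle #1 \Big\rangle\!\!\Big\rangle}
\newcommand{\sav}[1]{\langle\!\langle #1 \rangle\!\rangle}

\begin{document}

\title{Radiation Pions and the Quark-Mass Dependence\\ of Nuclear Forces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Limits on the variation of fundamental couplings from nucleosynthesis depend
on how the two-nucleon system responds to the light-quark masses. We compute
the chiral expansion of the deuteron and di-neutron binding momenta, and of
the $\si$ scattering length, through order $m_\pi^{7/2}$. This is the last
order before a second unknown quark-mass operator enters each channel.
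Radiation pions generate a term proportional to $m_q^{7/4}$ that survives at
infinite scattering length, and we give its coefficient in closed form. We
also sum the tensor force to all orders in the radiation-pion graphs. This sum
had been left open in the $\si$ channel, and we find that it does not vanish
in the deuteron channel, contrary to an earlier claim. It needs no new
counterterms and is bounded on both sides by Gamow-Teller matrix elements.
The term linear in $m_q$ must still be taken from lattice QCD.
\end{abstract}

\section{Introduction}

If the parameters of the standard model drift over cosmological times, the
light-quark masses, $m_q$, may have been different during big bang
nucleosynthesis (BBN). The light-element abundances respond strongly to the
deuteron binding energy, $B_{\rm d}$, and to the position of the di-neutron
pole. Any limit on such a drift therefore rests on the $m_q$-dependence of
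these two quantities.

Beane and Savage~\cite{BS} computed this dependence at next-to-leading order
(NLO) in effective field theory (EFT). They found that it is controlled in
each channel by a coupling, $D_2$, which nucleon-nucleon (NN) scattering does
not determine. Other work scanned over natural values of
$D_2$~\cite{BS2,EMG}, or estimated it by resonance saturation with a
higher-order potential~\cite{Berengut}. Lattice QCD has now reached pion
masses of $200$--$290$~MeV~\cite{Zhang,BaScLong}, and the BaSc collaboration
has used NLO expressions to extract slopes at the physical point~\cite{BaSc}.
The result depends on the form of the EFT. For the di-neutron, the derivative
of the pole momentum with respect to $m_\pi$ is $-0.35(5)$ in Weinberg's
power-counting and $-0.77(14)$ in that of Kaplan, Savage and Wise (KSW). It is
thus worth knowing what QCD requires beyond NLO.

These calculations treat pion exchange as instantaneous. Beyond NLO one also
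needs radiation pions, which carry energy of order $m_\pi$ and give the
nucleons, of mass $M$, momenta of order $Q_r=\sqrt{Mm_\pi}$. Mehen and Stewart
evaluated the leading graphs~\cite{MS}, whose $m_\pi^{5/2}$ term cancels by
Wigner symmetry~\cite{MSW}. Fleming, Mehen and Stewart (FMS) went on to order
$m_\pi^3$~\cite{FMS}. Mondejar and Soto found a fractional power of $m_q$ in
the two-loop potential, and observed that further pion exchanges in such
graphs are not numerically suppressed and ought to be summed~\cite{MoSo}.
Soto and Tarr\'us~\cite{ST} gave formulas for the scattering lengths through
order $m_\pi^3$, the highest order we know of. They argued that the sum
vanishes in the $\siii$ channel. In the $\si$ channel they could not perform
it, because the tensor force is singular.

In this work we extend these results in two ways. First, we complete the
chiral expansion in both channels through order $m_\pi^{7/2}$, with the
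results given in eqs.~(\ref{eq:R}), (\ref{eq:ps}), (\ref{eq:as}) and
(\ref{eq:pt}). The only unknown quark-mass coupling in each channel is still
$D_2$. Second, we perform the sum over pion exchanges in both channels. It is
given in eq.~(\ref{eq:curv}) and bounded in eq.~(\ref{eq:bound}).

\section{EFT for Two Nucleons}

Weinberg's power-counting iterates one-pion exchange (OPE)~\cite{W}, while
KSW treat it as a perturbation~\cite{KSW}. Ref.~\cite{BS} used the
intermediate scheme of Ref.~\cite{BBSvK}, in which only the chiral limit of
the tensor force is iterated. Near the chiral limit the three can be treated
together. The strength of OPE defines a length,
\begin{equation}
b={g_A^2M\over 8\pi f_\pi^2}\ ,
\end{equation}
and pion exchange is perturbative in both channels at distances $r\gg b$.
The physics at $r\lesssim b$, including the iterated tensor force, can be
absorbed into local operators. We write $m$ for $m_\pi$, work in the isospin
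limit, and take all couplings at their chiral-limit values. For numerical
estimates we use the physical values adopted in Ref.~\cite{BS}, $g_A=1.25$,
$f_\pi=135$~MeV and $m=139$~MeV, which give $b=0.63$~fm.

A pion of momentum ${\bf q}$ and energy $\omega=\sqrt{q^2+m^2}$ is emitted
through the Galilean-invariant vertex
\begin{equation}
\Gamma^a({\bf q})=\sum_{j=1,2}\tau_j^a\,\boldsymbol{\sigma}_j\cdot
\Big({\bf q}-{\omega\over M}{\bf p}_j\Big)e^{-i{\bf q}\cdot{\bf x}_j}\ ,
\label{eq:vertex}
\end{equation}
with squared coupling $g_A^2/2f_\pi^2=4\pi b/M$. Multiplied by $M$, the static
potential in either S wave, and the potential that couples the $\siii$
wavefunction $u$ to the $\diii$ wavefunction $w$, are
\begin{equation}
U_C=-bm^2\,{e^{-mr}\over r}\ ,\qquad
U_T=-2\sqrt2\,b\,s(r)\ ,\qquad
s(r)=e^{-mr}\Big({m^2\over r}+{3m\over r^2}+{3\over r^3}\Big)\ .
\end{equation}

We label the singlet and triplet channels by $c=s,t$, and denote the other
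channel by $c'$. The local operators are equivalent to dibaryon
fields~\cite{Kaplan}, or to a boundary condition on the S-wave function,
\begin{equation}
-u'(0)=\Big[\gamma_c+d_cm^2-{M\over2}\,r_c\,(E-H_\pi)
+{M\over2}\,\rho\,A\Big]u(0)\ .
\label{eq:bc}
\end{equation}
Here $\gamma_c$ is the inverse scattering length parameter, $d_c$ is linear in
$D_2$, and $r_c$ is the short-distance effective range. $H_\pi$ is the free
pion Hamiltonian and $A$ is the pion-nucleon interaction with
$\Gamma^a\to q_iG_+^{ia}$, where
$G_\pm^{ia}=\sigma_1^i\tau_1^a\pm\sigma_2^i\tau_2^a$. The Gamow-Teller
operator $G_+$ takes $c$ to $c'$. The length $\rho$ is the coefficient of the
two-body axial current, and can be measured in weak processes on the deuteron.
It plays the role of the mixed effective range of Bethe and
Longmire~\cite{BL}. We will need the combinations
\begin{equation}
\Delta=\gamma_{c'}-\gamma_c\ ,\qquad
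\lambda=\rho-{r_s+r_t\over2}\ ,\qquad
\ell={\rho-r_{c'}\over2}\ ,
\end{equation}
all of which vanish in the Wigner limit.

The amplitude has a pole at momentum $ip$, and the state is bound if $p>0$. We
count $m\sim\gamma_c\sim p\sim Q$, so that NLO is order $Q^2$ in $p$. We
separate the contributions by the method of regions~\cite{regions}, and drop
power divergences. Distances of order $b$ give terms analytic in $m^2$.
Distances of order $1/m$ give integer powers of $Q$, with each OPE costing a
factor of $bQ$. Distances of order $1/Q_r$ give the radiation-pion
contributions, and are the only source of half-integer powers.

Through order $Q^{7/2}$, the region $r\sim1/m$ therefore contains at most two
static exchanges, since OPE has no $1/M$ correction in the center-of-mass
frame. The following first contribute at order $Q^4$: a third exchange,
irreducible two-pion exchange, the S-D contact operator, relativistic
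corrections to OPE, the $m^2$ corrections to $b$ and $r_c$, the pion tadpole
on $D_2$, and the operator with two insertions of $m_q$. Throughout,
${\cal O}(Q^4)$ includes logarithms.

\section{Radiation Pions}

A radiation loop shifts the boundary condition by an amount $\cR_c$, whose
naive size is $bm^2Q_r/M\sim Q^{5/2}$. The emission amplitude has corrections
of relative order $Q^{1/2}$ from three sources. The parameters $\gamma_c/Q_r$,
$r_cQ_r$ and $\rho Q_r$ leave the nucleons in an S wave. One tensor exchange
puts them in a D wave. The terms $qr$ and $\omega{\bf p}_j/Mq$ in
eq.~(\ref{eq:vertex}) put them in a P wave. These three do not interfere.

The leading amplitude needs a comment. At leading order the incoming wave is
$u=1$, and $G_+u$ is itself a zero-energy solution. It has no overlap with
states of momentum $Q_r$, and the NN propagator acts on it as $-1/\omega$. Its
interference with any correction is then either a scaleless radial integral or
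a local term of the form already present in eq.~(\ref{eq:bc}). Corrections to
the amplitude of relative order $Q$, such as the Weinberg-Tomozawa vertex,
therefore enter only by interfering with the three listed above, at order
$Q^4$. A second radiation pion costs a factor of $Q^2$. It is thus sufficient
to compute the S-, D- and P-wave terms.

\subsection*{S waves}

Let $A_n$ be the part of $A$ that emits a pion in the mode $n$. In either S
wave $\boldsymbol{\sigma}_1\cdot\boldsymbol{\sigma}_2\,
\boldsymbol{\tau}_1\cdot\boldsymbol{\tau}_2=-3$, so that
$G_+^{ia}G_+^{ia}=12$ and $G_-^{ia}G_-^{ia}=24$. For any function $X(\omega)$
we define
\begin{equation}
\sav{X}\equiv\sum_nA_n^\dagger A_n\,X(\omega_n)
={4b\over\pi M}\int_0^\infty dq\,{q^4\over\omega}\,X(\omega)\ .
\label{eq:measure}
\end{equation}
The integrals we need are
\begin{equation}
\int_0^\infty dq\,q^4\omega^{\nu-3}
={3\sqrt\pi\over8}\,{\Gamma(-1-\nu/2)\over\Gamma(3/2-\nu/2)}\,m^{2+\nu}\ ,
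\label{eq:master}
\end{equation}
which is replaced by ${3\over2}m^2\log(m/\mu)$ at $\nu=0$. In particular,
$M\sav{1/\omega}=2bm^3$.

The no-pion and one-pion components of the wavefunction obey
\begin{equation}
u_0''=-MEu_0+M\sum_nA_n^\dagger u_n\ ,\qquad
u_n''=M(\omega_n-E)u_n+MA_nu_0\ .
\end{equation}
To second order in $A$ these equations are solved by
\begin{equation}
u_n={A_n\over\omega}\big(Ce^{-\kappa r}-\bar u\big)\ ,\qquad
u_0=\bar u+\av{{Ce^{-\kappa r}\over\omega^2}}\ ,
\end{equation}
where $\bar u''=\bar p^2\bar u$, $\bar p^2=-ME-M\sav{1/\omega}$ and
$\kappa^2=M\omega+\bar p^2$. The function $\bar u$ is the one that survives at
$r\gg1/Q_r$. Each nucleon mass is shifted by $-3bm^3/2M$, so the energy
measured from the true threshold gives $p^2=-ME-3bm^3$, and
\begin{equation}
\bar p^2=p^2+bm^3\ .
\end{equation}
The difference is the constant term in the expansion of $U_C$ about $r=0$, as
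it must be if the two regions are to match.

We set $\bar u(0)=1$ and $-\bar u'(0)=\beta_0+\cR^S_c$, and suppress $d_c$,
which affects $\cR_c$ only at order $Q^4$. Define
$\beta_0=\gamma_c+r_c\bar p^2/2$, $\beta'=\gamma_{c'}+r_{c'}\kappa^2/2$ and
$\bar\Delta=\Delta+(r_{c'}-r_c)\bar p^2/2$. The one-pion component of
eq.~(\ref{eq:bc}) is
\begin{equation}
\kappa C-\beta_0=\beta'(C-1)+{\rho M\omega\over2}\ ,
\qquad\hbox{so that}\qquad
C=-{\bar\Delta-\ell M\omega\over\kappa-\beta'}\ .
\label{eq:C}
\end{equation}
The no-pion component is
\begin{equation}
\cR_c^S=\av{{1\over\omega^2}\Big[C\Big(\beta_0-\kappa+{\rho M\omega\over2}\Big)
+{(r_c-\rho)M\omega\over2}\Big]}\ .
\end{equation}
By eq.~(\ref{eq:C}) the factor multiplying $C$ equals $(C-1)(\kappa-\beta')$,
and hence
\begin{equation}
\cR_c^S=\av{{1\over\omega^2}\Big[\bar\Delta-\lambda M\omega
+{(\bar\Delta-\ell M\omega)^2\over\kappa-\beta'}\Big]}\ .
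\label{eq:RS}
\end{equation}
Up to terms of order $Q^4$ we may set $\bar\Delta=\Delta$ and
$\kappa-\beta'=\sqrt{M\omega}$.

\subsection*{D and P waves}

In these waves the nucleons propagate freely, and $\kappa^2=M\omega$. Suppose
that the emission produces a radial function $f(r)$ in the partial wave $L$,
with transform $\tilde f(k)=\int_0^\infty dr\,kr\,j_L(kr)f(r)$. Second-order
perturbation theory gives a shift
\begin{equation}
M^2\,{2\over\pi}\int_0^\infty dk\,{\tilde f(k)^2\over k^2+\kappa^2}
={\kappa^3\over\omega^2}\,\tilde f(i\kappa)^2\ ,
\label{eq:rule}
\end{equation}
to be summed over pion modes. The equality holds, by analytic continuation in
the exponent, whenever $\tilde f^2$ is a sum of powers of $k^2$.

In the triplet channel the tensor force acts before the pion is emitted. With
$u=1$ and $U_T=-6\sqrt2\,b/r^3$, the equation $w''-6w/r^2=U_Tu$ gives
\begin{equation}
w={3b\over\sqrt2\,r}\ ,\qquad
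\tilde w={3b\over\sqrt2}\int_0^\infty dx\,j_2(x)={3\pi b\over4\sqrt2}\ .
\end{equation}
The operator $G_+$ turns this $\diii$ wave into a ${}^1D_2$ wave, with the
weight in eq.~(\ref{eq:measure}). In the singlet channel the tensor force acts
after the emission. The source is then $U_Tu/\kappa^2$, whose transform
$-k^2\tilde w/\kappa^2$ also equals $\tilde w$ at $k=i\kappa$. In both
channels, therefore,
\begin{equation}
\cR^D={9\pi^2b^2\over32}\av{{\kappa^3\over\omega^2}}\ .
\label{eq:RD}
\end{equation}

For the P waves we set ${\bf x}_{1,2}=\pm{\bf r}/2$ and
${\bf p}_{1,2}=\mp i\nabla$. The first-order part of eq.~(\ref{eq:vertex}),
acting on the wavefunction $1/r$, gives the radial function
\begin{equation}
-iG_-^{ia}\Big[{r\over2}\,q_iq_j+{\omega\over Mr}\,\delta_{ij}\Big]\hat r_j\ .
\end{equation}
The $L=1$ transforms of $r$ and $1/r$ are $2/k^2$ and $1$. At $k=i\kappa$ the
bracket therefore becomes $(\omega^2\delta_{ij}-q_iq_j)/M\omega$, whose square
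has trace $(2\omega^4+m^4)/M^2\omega^2$. Averaging over $\hat{\bf r}$ and
$\hat{\bf q}$ multiplies this trace by $24/9$, and the product replaces the
monopole weight $4q^2$ contained in eq.~(\ref{eq:measure}). With
$\xi=\Gamma(1/4)/\Gamma(3/4)\simeq2.96$,
\begin{equation}
\cR^P={8b\over3\pi M^{3/2}}\int_0^\infty dq\,q^2\,
{2\omega^4+m^4\over\omega^{7/2}}
={8b\over3\pi M^{3/2}}\Big(-{2\over21}+{1\over3}\Big)\sqrt\pi\,\xi\,m^{7/2}\ .
\label{eq:RP}
\end{equation}

\subsection*{The sum}

Adding eqs.~(\ref{eq:RS}), (\ref{eq:RD}) and (\ref{eq:RP}), and using
eq.~(\ref{eq:master}), we find
\begin{align}
\cR_c={}&{6b\over\pi M}\,\Delta\,m^2\log{m\over\mu}-2b\lambda m^3
\nonumber\\
&+{8bm^2\over\sqrt\pi M}\left[-{\xi\over3}\,{\Delta^2\over Q_r}
-{24\over5\xi}\,\Delta\,\ell\,Q_r
+{\xi\over7}\Big(\ell^2+{9\pi^2b^2\over32}+{5\over9M^2}\Big)Q_r^3\right]
+{\cal O}(Q^4)\ .
\label{eq:R}
\end{align}
The first line is of order $Q^3$ and the second is of order $Q^{7/2}$. Apart
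from the $\Delta^2$ term, the second line appears to be new. Its last term is
proportional to $m_q^{7/4}$, and is strictly positive for all values of the
short-distance couplings.

There are two checks against diagrammatic calculations. The logarithm and the
$\Delta^2$ term agree with eq.~(32) of Ref.~\cite{MS}. To test the D-wave
term we repeat its derivation for a non-interacting incoming wave, $u=r$. Then
$w=\sqrt2\,b$ and $\tilde w^2=8b^2/k^2$, and eq.~(\ref{eq:rule}) is equivalent
to a contact potential of strength
\begin{equation}
{4\pi\over M}\,8b^2\av{{\kappa\over\omega^2}}
={3\,\Gamma(3/4)^2\over20\sqrt2\,\pi^{7/2}}
\Big({\sqrt2\,g_A\over f_\pi}\Big)^6M^{3/2}m^{5/2}
\end{equation}
in both channels. This is the $g_A^6$ term in eq.~(30) of Ref.~\cite{MoSo},
which was obtained there by summing two-loop graphs.

Eq.~(\ref{eq:R}) contains no $m^3$ term from a single OPE inside the radiation
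loop. In the chiral limit the S-wave part of OPE is a contact interaction,
already included in $\gamma_{c'}$, and the tensor part has no diagonal S-wave
element. On this disputed point we agree with Ref.~\cite{ST} and differ from
Ref.~\cite{FMS}.

\section{The $\si$ Channel and the Di-neutron}

At distances of order $1/m$ we must solve $u''=(p^2+U_C)u$. The corresponding
graphs were computed by FMS~\cite{FMS}, and we rederive what we need in our
notation. The $1/r$ singularity of $U_C$ requires a subtraction, and the
boundary condition becomes
\begin{equation}
\lim_{r\to0}\Big[-{u'\over u}-bm^2\log(e^{\gamma_E}\mu r)\Big]=\beta_c\ ,
\qquad
\beta_c=\gamma_c+d_cm^2+{r_c\over2}\big(p^2+bm^3\big)+\cR_c\ .
\label{eq:beta}
\end{equation}
Following Martin~\cite{Martin}, we write the decaying solution as
$f=\int d\Phi(\sigma)\,e^{-(p+\sigma)r}$, where $\Phi$ vanishes for $\sigma<0$
and equals $1$ for $0<\sigma<m$. The Schr\"odinger equation becomes
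\begin{equation}
\sigma(\sigma+2p)\,\Phi'(\sigma)=-bm^2\,\Phi(\sigma-m)\ ,
\label{eq:Phi}
\end{equation}
and so, as $r\to0$,
\begin{equation}
-{f'\over f}=p-bm^2\int_m^\infty d\sigma\,
{e^{-\sigma r}\over\sigma+2p}\,{\Phi(\sigma-m)\over\Phi(\infty)}\ .
\end{equation}
To first order, the ratio in the integrand is
$1+bm^2\int d\sigma'/[\sigma'(\sigma'+2p)]$, with $\sigma'$ running from
$\max(m,\sigma-m)$ to infinity. Exchanging the integrals, the limit in
eq.~(\ref{eq:beta}) for $u=f$ is
\begin{equation}
P(p)=p-bm^2\log{\mu\over m+2p}-b^2m^4\,Y(p)\ ,\qquad
Y(p)=\int_m^\infty{d\sigma\over\sigma(\sigma+2p)}
\log\Big(1+{\sigma\over m+2p}\Big)\ .
\end{equation}
The di-neutron pole, for $p_s>-m/2$, is the solution of $P=\beta_s$,
\begin{equation}
p_s=\gamma_s+d_sm^2+{r_s\over2}\big(p_s^2+bm^3\big)
+bm^2\log{\mu\over m+2p_s}+b^2m^4\,Y(p_s)+\cR_s+{\cal O}(Q^4)\ .
\label{eq:ps}
\end{equation}

The zero-energy solution is $f+a_s^{-1}\partial_pf$ at $p=0$. Inserting it
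into eq.~(\ref{eq:beta}) gives
$a_s=-\partial_p\log\Phi(\infty)+P'/(\beta_s-P)$ at $p=0$. Two iterations of
eq.~(\ref{eq:Phi}) give $\partial_p\log\Phi(\infty)=b(1+bm/2)$. We also have
$Y(0)=2\log2/m$ and $Y'(0)=-(1+2\log2)/m^2$. The scattering length is then
\begin{equation}
a_s=-b\Big(1+{bm\over2}\Big)
+{1+2bm+(1+2\log2)\,b^2m^2\over
\gamma_s+d_sm^2+bm^2\log(\mu/m)+\big(2b\log2+r_s/2\big)bm^3+\cR_s}\ ,
\label{eq:as}
\end{equation}
which determines $1/a_s$ up to corrections of order $Q^4$. At order $Q^2$ it
reduces to
$1/a_s=\gamma_s+d_sm^2+b\,[m^2\log(\mu/m)-2\gamma_sm+\gamma_s^2]$. This is the
result of Ref.~\cite{BS}, after a redefinition of $\gamma_s$ and $d_s$.

\section{The Deuteron Binding Energy}

The central potential is the same in the $\siii-\diii$ coupled-channels. The
only further contribution at $r\sim1/m$ is second order in $U_T$, with the
nucleons in a free D wave between the two exchanges~\cite{FMS}. It adds to
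$\beta_t$ the quantity
\begin{equation}
T(p)={16b^2\over\pi}\int_0^\infty dk\,{F(k)^2\over k^2+p^2}\ ,\qquad
F(k)=\int_0^\infty dr\,kr\,j_2(kr)\,s(r)\,e^{-pr}\ .
\label{eq:T}
\end{equation}
The radial integral is elementary,
\begin{equation}
8F=\Big[{3(k^2+p^2-m^2)^2\over k^2}+4m^2\Big]\tan^{-1}{k\over m+p}
+(3m-5p)k-{3(m+p)(m-p)^2\over k}\ .
\end{equation}
At large $k$,
$F={3\pi\over16}k^2-pk+{\pi\over8}(3p^2-m^2)+p(m^2-p^2)/k+\ldots$, so the
divergences of $T$ are polynomials in $p$ and $m^2$. We drop the power
divergences and replace the cutoff in the logarithm by $\mu$. The resulting
term, $b^2p\,(10m^2-12p^2)\log\mu$, is absorbed by $d_t$ and $r_t$, because
$p=\gamma_t$ at leading order. The binding momentum of the deuteron is the
solution of
\begin{equation}
p_t=\gamma_t+d_tm^2+{r_t\over2}\big(p_t^2+bm^3\big)
+bm^2\log{\mu\over m+2p_t}+b^2m^4\,Y(p_t)+T(p_t)+\cR_t+{\cal O}(Q^4)\ ,
\label{eq:pt}
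\end{equation}
and $B_{\rm d}=2M_N-2\sqrt{M_N^2-p_t^2}$, where $M_N$ is the nucleon mass at
the given $m$.

The terms proportional to $r_s$, $r_t$ and $\rho$ at order $m^3$ combine to
${1\over2}b\,(3r_c+2r_{c'}-4\rho)\,m^3$. This differs from the corresponding
entry in Table~1 of Ref.~\cite{ST}, and so a further check is useful. Let
$m\to0$ at fixed $p=p_t$, so that $m\ll B_{\rm d}$. The deuteron is then a
heavy isoscalar particle that cannot emit a single soft pion and remain a
deuteron. Its mass can contain neither an $m^2\log m$ term nor an $m^3$ term.

To test this we omit the tensor force and expand eq.~(\ref{eq:RS}) in $\omega$,
using $\beta_0=p$. We have
$\kappa-\beta'=-\bar\Delta+M\omega(1-r_sp)/2p+\ldots$, and the bracket in
eq.~(\ref{eq:RS}) becomes $-M\omega(1-r_tp)/2p$. The term of order $\omega^0$
has cancelled, and with it the logarithm. Both $r_s$ and $\rho$ have also
dropped out, leaving $\cR_t^S=-bm^3(1-r_tp)/p$. The explicit $m^3$ terms in
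eq.~(\ref{eq:pt}) add half as much again. Thus $\delta p=-3bm^3/2p$ and
$\delta B_{\rm d}=-3bm^3/M$, which is exactly the shift of two nucleon masses.
The deuteron mass is unshifted, as required.

\section{Summing the Tensor Force}

The expansion of $\cR_c$ proceeds in powers of $y=bQ_r$, which is $1.2$ at the
physical pion mass. The $b^2$ term in the bracket of eq.~(\ref{eq:R})
contributes about $170$~MeV there, so the series cannot be truncated. We
therefore adopt the counting of Refs.~\cite{MoSo,ST}, and expand in
$\epsilon=bm$ at fixed $y$, with $\gamma_c\sim m$. The contributions from
$r\sim1/m$ are unchanged. In the radiation loop the monopole coupling
contributes at order $\epsilon^3/b$, for any $y$. The effects of $\gamma_c$,
of higher multipoles and of recoil are suppressed by further powers of
$m/Q_r=\epsilon/y$. We may thus set $\gamma_s=\gamma_t=0$ and
$\kappa^2=M\omega$ in the loop, but must keep the chiral limit of the nuclear
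force to all orders. Our method resembles Bethe's treatment of the Lamb
shift~\cite{Bethe}. The possibility of a spectral approach to these graphs was
raised in Ref.~\cite{MoSo}.

Let $h$ be $M$ times the two-nucleon Hamiltonian in the chiral limit, with any
short-distance completion of the tensor force. Let $\psi_c$ be its zero-energy
solution with $u\to1$. Let $G$ be the Gamow-Teller operator, including any
short-range two-body part. We sum over its components, and normalize it so
that $G^\dagger G=1$ on well-separated nucleons in an S wave. Now write
\begin{equation}
G\psi_c=\phi+\chi_c\ ,\qquad h\phi=0\ ,
\end{equation}
where $\phi$ is the solution in the channel $c'$ with the same asymptotic S
wave as $G\psi_c$. At large $r$ the triplet solution has
$u=1+{\cal O}(b^2/r^2)$ and $w={\cal O}(b/r)$. Hence $\chi_c$ is normalizable,
and $N_c=\langle\chi_c|\chi_c\rangle$ is the total Gamow-Teller strength away
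from threshold. In a large sphere of radius $L$, the usual effective-range
integrals are
\begin{equation}
\langle\psi_c|\psi_c\rangle=L-{r_c\over2}\ ,\qquad
\langle\phi|\phi\rangle=L-{r_{c'}\over2}\ ,\qquad
\langle\phi|G\psi_c\rangle=L-{\rho\over2}\ .
\label{eq:norms}
\end{equation}
Second-order perturbation theory in the radiation pion gives
\begin{equation}
\cR_c=\av{{\kappa^4\over\omega^2}\Big[
\langle G\psi_c|{1\over h+\kappa^2}|G\psi_c\rangle
-{\langle\psi_c|\psi_c\rangle\over\kappa^2}\Big]}\ ,
\end{equation}
where the subtraction removes the uniform energy shift already counted in
$\bar p^2$. The resolvent acts on $\phi$ as $1/\kappa^2$. It may be moved onto
$\phi$ in the cross terms, since the falloff of $\chi_c$ makes the surface
terms vanish. By eq.~(\ref{eq:norms}),
$2\langle\phi|G\psi_c\rangle-\langle\phi|\phi\rangle
-\langle\psi_c|\psi_c\rangle=-\lambda$, and therefore
\begin{equation}
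\cR_c={4b\over\pi}\int_0^\infty dq\,{q^4\over\omega^2}
\big[\Theta_c(M\omega)-\lambda\big]\ ,\qquad
\Theta_c(\kappa^2)=\langle\chi_c|{\kappa^2\over h+\kappa^2}|\chi_c\rangle\ .
\label{eq:allorders}
\end{equation}
This gives an independent derivation of the term $-2b\lambda m^3$ in
eq.~(\ref{eq:R}).

Suppose that the channel $c'$ has no deeply bound state, so that $h\ge0$ on
$\chi_c$. By the spectral theorem, $\Theta_c$ then increases monotonically
from $0$ to $N_c$. For a function $X(\omega^2)$ that falls like $1/\omega^2$,
two integrations by parts give
$\partial_{m^2}^2\int dq\,q^4X={3\over4}\int dq\,X$. Hence
\begin{equation}
{d^2\cR_c\over d(m^2)^2}={3b\over\pi}\int_0^\infty{dq\over\omega^2}
\big[\Theta_c(M\omega)-\lambda\big]\ ,
\label{eq:curv}
\end{equation}
and this integral converges. The divergent part of eq.~(\ref{eq:allorders}) is
thus linear in $m^2$, and is absorbed by $\gamma_c$ and $d_c$. No other
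counterterm is needed. We fix the two constants by requiring $\cR_c$ and its
first derivative with respect to $m^2$ to vanish at $m=0$. Using
$\int dq/\omega^2=\pi/2m$ and integrating twice, we find
\begin{equation}
-2b\lambda\,m^3\ \le\ \cR_c\ \le\ 2b\,(N_c-\lambda)\,m^3
\qquad\hbox{for all $y$.}
\label{eq:bound}
\end{equation}
With this $\cR_c$, eqs.~(\ref{eq:ps}), (\ref{eq:as}) and (\ref{eq:pt}) are
complete through order $\epsilon^3$, to all orders in $y$.

The result simplifies when $G$ is the one-body operator, as it is in the
leading-order theory of Ref.~\cite{BS}. Then $G$ leaves the radial functions
unchanged, and in both channels
\begin{equation}
N_c=\lambda=\int_0^\infty dr\,\big[(u_s-u_t)^2+w_t^2\big]\ .
\end{equation}
It follows from eq.~(\ref{eq:curv}) that $\cR_c$ is a concave function of
$m_q$, and that $\cR_c/(-2b\lambda m^3)$ decreases monotonically from $1$ to
$0$ as $m$ increases. At the physical pion mass,
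$|\cR_c|\le87~{\rm MeV}\times(\lambda/{\rm fm})$.

In the deuteron channel the sum can be made explicit. For a zero-range singlet
interaction the intermediate states are free, and
\begin{equation}
\Theta_t={2\over\pi}\int_0^\infty dk\,{\kappa^2\over k^2+\kappa^2}
\big[\tilde u(k)^2+\tilde w(k)^2\big]\ ,\qquad
\tilde u(k)=\int_0^\infty dr\,(u_t-1)\cos kr\ ,
\label{eq:Thetat}
\end{equation}
where $\tilde w$ is the $L=2$ transform of $w_t$. For the unregulated tensor
force, $u_t$ and $w_t$ vanish like $r^{3/4}$ at the origin~\cite{PVRA}, so
eq.~(\ref{eq:Thetat}) remains finite when the regulator is removed. Since
$\tilde u(0)=-\ell$ and $\tilde w(0)^2=9\pi^2b^2/32$, its small-$\kappa$ limit
reproduces the $\ell^2$ and $b^2$ terms of eq.~(\ref{eq:R}). In the $\si$
channel the intermediate states are triplets. The condition $h\ge0$ then
requires a regulator that produces no spurious deeply bound states.

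Eq.~(\ref{eq:Thetat}) is strictly positive, so the dependence on $y$ does not
cancel in the deuteron channel. The cancellation found in Ref.~\cite{ST}
applies to exchanges inside the radiation loop, and we agree that these give
nothing. The D-wave term comes from tensor exchanges outside the loop, at
momenta of order $Q_r$. These graphs are of the same order in the counting of
Ref.~\cite{ST}, but were not included there.

\section{Conclusion}

We have carried the quark-mass dependence of deuteron and di-neutron binding
from NLO through order $m_\pi^{7/2}$. Beyond the single coupling $D_2$ in each
channel, every coefficient is fixed by quantities that can be measured without
changing the quark masses. We have also summed the tensor force in the
radiation-pion graphs to all orders, in both channels. The curvature in $m_q$
of this sum is finite and independent of $D_2$, and it is bounded by the
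Gamow-Teller strength.

These results have limitations. They are chiral expansions, and their
completeness rests on the usual EFT power-counting. The summation removes the
expansion in $b\sqrt{Mm_\pi}$, but the expansion in $bm_\pi\simeq0.45$
remains, and it is known to converge poorly in the triplet
channel~\cite{FMS}. We have not evaluated eq.~(\ref{eq:curv}) with a realistic
Hamiltonian, and we have neglected electromagnetism and isospin breaking. We do
not determine $D_2$, and so we claim neither a sharper value for the slopes of
Ref.~\cite{BaSc} nor a new limit from BBN.

Lattice determinations of these slopes interpolate between the physical point
and heavier pion masses, and so they depend on the assumed curvature in $m_q$.
Eq.~(\ref{eq:curv}) gives a contribution to this curvature that is not
included in the NLO expressions now in use. Evaluating it with realistic
wavefunctions would show how much it matters at the precision of the present
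lattice data.

\end{document}
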